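\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\title{Non-density of hyperbolicity of Newton maps in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that density of hyperbolicity fails for Newton's method as soon as two of the equations are nonlinear. In every dimension $n\ge2$ and in all such degrees, over $\R$ and over $\C$, there is an open set of polynomial systems in which the generic Newton map has infinitely many attracting cycles. This happens already for two conics, and for the critical points of a cubic polynomial in two variables.

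\vspace{0.1cm}
\noindent{\bf AMS(2020) Subject Classification}: 37F10, 37F80, 37G25, 65H10.
\end{abstract}

\section{Introduction}

Let $\K$ be $\R$ or $\C$. The \emph{Newton map} of a polynomial system $F:\K^n\to\K^n$ is
\[N_F(z)=z-DF(z)^{-1}F(z).\]
An \emph{attracting cycle} is a periodic orbit in $\{\det DF\neq0\}\subseteq\K^n$ whose multipliers all have modulus less than one. The simple roots of $F$ are such cycles. Every other one traps an open set of starting points from which the method fails.

For $n=1$, the hyperbolicity conjecture predicts that a generic Newton map is hyperbolic. A hyperbolic map has finitely many attracting cycles, and their number does not change under perturbation. This weak consequence of hyperbolicity makes sense in any dimension, whatever convention is adopted at the poles of $N_F$.

\smallskip
\noindent QUESTION. \emph{Can each polynomial system be approximated by systems of the same degrees near which the number of attracting cycles of the Newton map is finite and constant?}
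\smallskip

In one variable the answer is yes, since Fatou's theorem bounds this number by the degree. For real polynomials much more is known. Kozlovski, Shen and van Strien proved density of hyperbolicity for interval maps \cite{KSS}. Using rigidity theorems for real polynomials and for Newton maps \cite{DS}, Gao \cite{G} obtained the following result.

\smallskip
\noindent{\bf Theorem A} (Gao). \emph{Among the real Newton maps of a given degree whose free critical points are real, the hyperbolic ones are dense.}
\smallskip

Little is known in several variables. The first nontrivial case, two quadratic equations in two unknowns, is the subject of the memoir of Hubbard and Papadopol \cite{HP}, and was studied further by Roeder \cite{R} and, numerically over $\R$, by De Leo \cite{DL}. One extra cycle is easy to exhibit there: for $(X^2+14XY-13Y,\ (X+Y)^2-X-2Y+1)$, the cycle $(0,0)\mapsto(1,0)\mapsto(0,1)$ has multipliers $0$ and $24/169$. For general maps in dimension two or more, infinitely many attracting cycles can coexist generically in an open set, by the work of Newhouse \cite{N} and Palis--Viana \cite{PV} in the real case and of Buzzard \cite{Bu} in the complex case. But the Newton maps of two conics have only two moduli, so the perturbations used in those works are not available.

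We show that this small family nevertheless displays the Newhouse phenomenon, and does so robustly. Write the points of $\C^n$ as $(X,Y,w)$ with $w\in\C^{n-2}$, and put
\[F_c(X,Y,w)=\big(XY,\ X^2+2cX+1+\mu Y^2-2Y,\ w\big).\]

\begin{proposition}\label{pro:main}
Let $n\geq2$. There exist $\mu\in(0,1)$, disks $\Delta'\Subset\Delta\Subset\{|c|<1\}$ with a common center $c_0\in\K$, a polydisk $\Omega\subseteq\C^n$ and $\epsilon_0>0$ with the following property. Let $G_c:\Omega\to\C^n$, $c\in\Delta$, be a holomorphic family, real for real $c$ if $\K=\R$, with $|G_c-F_c|<\epsilon_0$. Then $N_{G_c}$ has infinitely many attracting cycles in $\K^n$ for a residual set of $c\in\Delta'\cap\K$.
\end{proposition}

For $\mathbf d=(d_1,\dots,d_n)$ with $d_i\ge1$, let $\PP_{\mathbf d}(\K)$ be the space of systems over $\K$ whose $i$-th equation has degree at most $d_i$. We call a nonempty open set of systems a \emph{Newhouse domain} if the Newton map has infinitely many attracting cycles on a residual subset of it. No system in a Newhouse domain is hyperbolic, even in the weak sense of the Question.

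\begin{theorem}[main]\label{thm:main}
Let $n\geq2$ and $\K=\R$ or $\C$.
\begin{enumerate}
\item The space $\PP_{\mathbf d}(\K)$ contains a Newhouse domain if and only if at least two of the $d_i$ are greater than one.
\item For each $d\geq3$, the space of gradients of polynomials of degree at most $d$ on $\K^n$ contains a Newhouse domain.
\end{enumerate}
\end{theorem}

These domains are not confined to nearly quadratic systems. Call a root $z$ of $F$ an \emph{umbilic} if $DF(z)$ has corank two, and the quadratic map $\ker DF(z)\to\operatorname{coker}DF(z)$ induced by $D^2F(z)$ becomes $(XY,X^2+Y^2)$ in suitable $\K$-linear coordinates.

\begin{theorem}\label{thm:umbilic}
Every system in $\PP_{\mathbf d}(\K)$ with an umbilic root lies in the closure of a Newhouse domain. If $\K=\C$ and all $d_i\geq2$, the same holds for every system with a root at which $DF$ has corank at least two.
\end{theorem}

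These results do not bear on the one-variable conjecture, and we make no claim about the Lebesgue measure of the residual sets.

The proof uses a line through two complex conjugate roots. Such lines are invariant and pass through points of indeterminacy \cite{HP}. Ours carries a saddle and a source, which are therefore connected for all parameters. Orbits that leave the line through the point of indeterminacy and then return provide a dissipative saddle, a blender and a fold. Blenders are due to Bonatti and D\'iaz \cite{BD}, and complex ones to Biebler \cite{Bi}, Dujardin \cite{Du} and Taflin \cite{T}. The idea that a cycle between a saddle and a source creates a blender, and together with a dissipative tangency creates many sinks, is due to Berger, Crovisier and Pujals \cite{BCP}; see also Li--Turaev \cite{LT}. Our contribution is to find this structure among Newton maps of conics and to unfold it with the single parameter $c$. We quote only classical facts on linearization and invariant manifolds.

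\noindent{\bf The paper is organized as follows}: Section \ref{sec:conics} describes the geometry of the Newton map of two conics. Section \ref{sec:return} constructs return maps and the blender. Section \ref{sec:proof} proves the three statements above.

\section{The Newton map of two conics}\label{sec:conics}

In this section $n=2$ and $N=N_{F_c}$. A \emph{unit} is a holomorphic function without zeros.

\subsection{Basic formulas}
Put
\[A=\mu Y^2-2Y-X^2+1,\qquad B=\mu Y^2-X^2-2cX-1.\]
Then $\det DF_c=A+B$, and the Newton step $v=DF_c^{-1}F_c$ equals $(XB,YA)/(A+B)$. Since $DN=DF_c^{-1}D^2F_c(v,\cdot)$, we get
\begin{equation}\label{eq:N}
N=\frac{(XA,\,YB)}{A+B},\qquad \det DN=\frac{2(\mu Y^2A^2-X^2B^2)}{(A+B)^3}.
\end{equation}

The line $\ell=\{Y=0\}$ is invariant. Set $\eps=\sqrt{1-c^2}$, $\gamma=c/\eps$ and $u=(X+c)/\eps$. The map $c\mapsto\gamma$ is a diffeomorphism from $(-1,1)$ to $\R$. The restriction of $N$ to $\ell$ and its transversal derivative are
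\begin{equation}\label{eq:line}
g(u)=\frac{u^2-1}{2u},\qquad \frac{B}{A+B}\Big|_\ell=\frac{1+u^2}{2u(u-\gamma)}.
\end{equation}
We have $g(\cot\theta)=\cot2\theta$. So the periodic points of $g$, and the iterated preimages of any real point, are dense in $\R$. Near a point of $\ell$ with $u\in\R\setminus\{0,\gamma\}$, the map $N$ is biholomorphic and multiplies $Y$ by a unit.

By \eqref{eq:line}, a real cycle $u_1,\dots,u_p$ of $g$ avoiding $\gamma$ has the multipliers
\begin{equation}\label{eq:mult}
2^p\quad\text{and}\quad \text{const}\big/\textstyle\prod_j(\gamma-u_j),
\end{equation}
with a nonzero constant. The point $P\in\ell$ with $u=u_P:=1/\sqrt3$ has period two and multipliers $4$ and $b=-4/(3\gamma^2-1)$. It is a saddle when $\gamma$ is large.

The origin $o$, where $u=\gamma$, is a point of indeterminacy. Blow it up by $Y=\tau X$, and let $E=\{X=0\}$ be the exceptional curve. Then $N$ lifts to
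\[\wt N(X,\tau)=\frac{-(A,\,\tau B)}{2(\tau+c+X-\mu\tau^2X)},\qquad \wt N(0,\tau)=\frac{(-1,\tau)}{2(\tau+c)}.\]
Thus $E$ is mapped to the line $L=\{Y-cX=1/2\}$. By \eqref{eq:N}, the Jacobian of $\wt N$ at $(0,\tau)$ is $(1-\mu\tau^2)/4(\tau+c)^3$.

\subsection{A critical point on the stable manifold}

\begin{lemma}\label{lem:critical}
For all small $\eps>0$, with $c=\sqrt{1-\eps^2}$, there is a small $\mu(\eps)>0$, analytic in $\eps$, such that the following holds for $\mu$ near $\mu(\eps)$.
\begin{enumerate}
\item There is a curve $\Gamma$, crossing $L$ transversally at a real point $z_0$ near $(-1,-1/2)$, such that $N(\Gamma)\subseteq W^s_{loc}(P)\setminus\ell$. The pullback by $N$ of a reduced equation of $W^s_{loc}(P)$ is a reduced equation of $\Gamma$.
\item Along the forward orbit of $N(\Gamma)$, the map $N$ is locally biholomorphic, and this orbit never meets $\ell$.
\item The function $\det DN|_\Gamma$ has a simple zero near $z_0$, which equals $z_0$ if and only if $\mu=\mu(\eps)$.
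\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\nu^2\eps^4$ with $\nu$ near $8/3$. Then $X=-c+\eps u$ and
\[A=-2Y+2c\eps u+\eps^2(1-u^2)+\mu Y^2,\qquad B=-\eps^2(1+u^2)+\mu Y^2 .\]
The image $(u',Y')$ of a point satisfies $u'=u-XB/\eps(A+B)$ and $Y'=YB/(A+B)$. All expressions below are holomorphic in $(\eps,\nu)$, including at $\eps=0$.

First use the coordinates $(u,W)$ with $Y=\eps^2W$, for $u$ near $\pm u_P$ and $|W|\le3$. Here $A+B=2c\eps u+O(\eps^2)$, so $N(u,W)=(g(u),0)+O(\eps)$. Hence $W^s_{loc}(P)$ is a graph $u=u_P+O(\eps)$ over $|W|\le2$. In this region $B$ has order $\eps^2$ and $\mu Y^2A^2=O(\eps^{10})$. So $\det DN\ne0$, and $N$ multiplies $Y$ by a unit.

Next use the coordinates $(u,Y)$ near $(u_P,-1/2)$. Now $A+B=-2Y+O(\eps)$, so $u'=u+O(\eps)$ and $W'=(1+u^2)/2+O(\eps)$, which is close to $2/3$. The preimage $\Gamma$ of $W^s_{loc}(P)$ is therefore a graph $u=u_P+O(\eps)$, while $L$ is given by $Y=-1/2+O(\eps)$. This proves (1) and (2). On $\Gamma$ we have
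\[\eps^{-4}\det DN=\frac{2(4\nu^2Y^4-16/9)}{(-2Y)^3}+O(\eps).\]
The main term has a simple zero at $Y=-\sqrt{2/(3\nu)}$, which crosses $-1/2$ with nonzero speed at $\nu=8/3$. The implicit function theorem gives (3).
\end{proof}

\subsection{Four charts}

\begin{proposition}\label{pro:charts}
There exist $\mu\in(0,1)$ and a disk $\Delta_0\Subset\{|c|<1\}$ centered on $\R$ such that, for $c\in\Delta_0$, the following objects exist. They are holomorphic in $c$ and real for real $c$.
\begin{enumerate}
\item \emph{The saddle chart.} There are coordinates $(\xi,\eta)$ at $P$, for $|\xi|,|\eta|\le\rho$, with $\ell=\{\eta=0\}$ and
\[N^2(\xi,\eta)=\big(4\xi(1+O(\eta)),\ b\eta(1+O(\xi))\big).\]
Here $|b|<1/4$, the number $\rho$ is small, and $b<0$ for real $c$.
\item \emph{The source chart.} There are a point $R\in\ell$ of period $p$ and coordinates $(x,y)$ at $R$ with $\ell=\{y=0\}$ and $N^p(x,y)=(2^px,ay)$, where $|a|>1$. An iterate of $N$ maps a neighborhood of a point $q\in\ell$ of the saddle chart biholomorphically to a neighborhood of $R$, with $q\mapsto R$. Another maps a neighborhood of a point of $\ell$ in the source chart biholomorphically to a neighborhood $O$ of $o$. We use the latter to regard $(x,y)$ as coordinates on $O$.
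\item \emph{The critical chart.} There are coordinates $(s,y)$, for $|s|,|y|\le\delta$, at a point of $E$ in the blow-up of $O$, with $E=\{y=0\}$. For $y\ne0$, an iterate of $N$ sends $(s,y)$ to $(\xi,\eta)=(s,H(s,y))$, where $H$ is a unit. The derivative of $H(y):=H(0,y)$ has a simple zero $y_*$ with $0<|y_*|<\delta$.
\item \emph{The fold.} There is a point $(x_f,y_f)\in O$, with $y_f\neq0$, near which an iterate of $N$ is a biholomorphism into the saddle chart. Regarding $(\xi,\eta)$ as functions of $(x,y)$ through this iterate, we have at that point
\[\xi=\partial_x\xi=0,\qquad \partial_x^2\xi\ne0,\qquad\partial_y\xi\neq0,\qquad \eta=\eta_f\ne0 .\]
\end{enumerate}
Moreover, $a'/a$ is not a constant multiple of $b'/b$, where $'$ denotes $d/dc$.
\end{proposition}

\begin{proof}
We shrink an open set of real parameters $(\gamma,\mu)$ in several steps. For (1), take $\gamma$ large, straighten the invariant manifolds of $P$, and linearize $N^2$ on each of them.

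For (2), let $\gamma_*$ be a large periodic point of $g$, and let $R$ be the point $u=\gamma_*$. By \eqref{eq:mult}, its transversal multiplier $a$ has a pole at $\gamma=\gamma_*$, while $b$ is regular there. This proves the last assertion. Take an interval of $\gamma$ near $\gamma_*$ on which $|a|>2^p$ and $a$ is not a power of $2^p$. There are no resonances, so Poincar\'e's theorem linearizes $N^p$ at $R$, holomorphically in the parameters. The invariant curve $\ell$ must be the $x$-axis.

In this interval, pick a value of $\gamma$ whose $g$-orbit is infinite. Choose a preimage $q$ of $R$ in the saddle chart, and a preimage of $o$ in the source chart. Before their final points, these two finite orbits avoid $u=0$ and $u=\gamma$. This gives (2) for all nearby $\gamma$.

For (3), take $\mu$ near $\mu(\eps)$. We have $z_0=\wt N(0,\tau_1)$ with $\tau_1$ near $-1/2$, and $\wt N$ is biholomorphic near $(0,\tau_1)$. Follow $\wt N$ by enough iterates of $N$ to carry $z_0$ to $W^s_{loc}(P)$ inside the saddle chart. Let $s$ and $H$ be the pullbacks of $\xi$ and $\eta$. The function $y$ is $X\tau$ times a unit, so it is a reduced equation of $E$ near $(0,\tau_1)$. By Lemma \ref{lem:critical}(1), $(s,y)$ are coordinates. By Lemma \ref{lem:critical}(2), $H$ is a unit, and $\partial_yH$ is a unit times $(\det DN)\circ\wt N$. By Lemma \ref{lem:critical}(3), $H'$ has a simple zero $y_*$, which is small and nonzero if $\mu$ is close to $\mu(\eps)$ and different from it. Fix such a $\mu$. Then (1)--(3) hold on an interval of $\gamma$.

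For (4), choose in this interval a value $\gamma_1$ that $g$ eventually maps to $u_P$. The forward orbit of $g(\gamma_1)$ avoids $0$ and $\gamma_1$. So, for $\gamma$ near $\gamma_1$, the map $\wt N$ followed by an iterate of $N$ is a biholomorphism from a neighborhood of $(X,\tau)=(0,0)$ into the saddle chart. It sends the point $u=\gamma_1$ of $\ell$ to $P$, and $\eta$ pulls back to $\tau$ times a unit. Use $e=\eps(\gamma_1-\gamma)$ as the parameter. Parametrize the curve $\{\xi=0\}$ by $\eta$. Along it,
\[X=\chi(\eta,e),\qquad \chi(0,e)=e,\qquad y=\eta\,\chi(\eta,e)\cdot\text{unit}.\]

We claim that $\chi(\cdot,0)\not\equiv0$. Otherwise an iterate of $N$ maps an arc of $L$ onto an arc of $W^s_{loc}(P)$. Then $W^s_{loc}(P)$ lies in an irreducible algebraic curve $Z$, invariant under $N^2$, and all high iterates of $L$ lie in $Z\cup\ov{N(Z)}$. By Lemma \ref{lem:critical}, the iterates of the germ $(L,z_0)$ cross $W^s_{loc}(P)$ transversally at infinitely many distinct points. So this algebraic curve has infinitely many singular points, which is absurd.

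Thus $\chi=e+\beta\eta^j+O(|e\eta|+|\eta|^{j+1})$ with $\beta\ne0$ and $j\geq1$. Put $\eta=|e|^{1/j}\zeta$. As $e\to0^\pm$, the function $y/|e|^{1+1/j}$ converges to a nonzero multiple of $\zeta(\pm1+\beta\zeta^j)$. For a suitable sign, this polynomial has a real nondegenerate critical point $\zeta\ne0$ with nonzero critical value. Hence, for small $e$ of that sign, $y|_{\{\xi=0\}}$ has a real nondegenerate critical point at which $y$ and $\eta$ are nonzero. This is (4). All four properties persist on a complex disk of parameters.
\end{proof}

\section{Return maps}\label{sec:return}

From now on $\mu$ is fixed. When $\K=\R$, every object below is real, either by construction or because it is the unique solution of a real equation. Uniform convergence on complex domains implies convergence of derivatives on smaller domains, and we use this without comment.

\subsection{The passage from the saddle to the source}

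\begin{lemma}\label{lem:passage}
There is a unit $C(c)$ with the following property. Let $k,m\to\infty$ while $c$ converges in $\Delta_0$ and $Cb^ka^m\to M$. On compact sets of $(x,\eta)$ with $|\eta|<\rho$ and $(x,M\eta)\in O$, there are holomorphic functions $\hat\xi\to0$ and $\hat y\to M\eta$ such that an iterate of $N$ sends the point $(\hat\xi(x,\eta),\eta)$ of the saddle chart to the point $(x,\hat y(x,\eta))$ of $O$.
\end{lemma}

\begin{proof}
Given $\eta_0$ and $\xi_k$, there is a unique $N^2$-orbit $(\xi_i,\eta_i)_{0\le i\le k}$ in the saddle chart with these boundary values. It is holomorphic in them, and satisfies $|\xi_i|\le\rho3^{i-k}$ and $|\eta_i|\le\rho2^{-i}$. For fixed $i$ we have $\xi_{k-i}\to4^{-i}\xi_k$ and $\eta_{k-i}\to0$. So the product of the factors $1+O(\xi_i)$ converges uniformly, and
\[\eta_k=b^k\eta_0\,\big(U(\xi_k)+o(1)\big)\]
for a unit $U$.

Now apply the transition from $q$ to $R$, in which $y$ is $\eta$ times a unit. Then apply $N^{pm}$, and finally the transition to $O$. To end with first coordinate $x$, we must reach the source chart with first coordinate $2^{-pm}x$. By the implicit function theorem, this determines $\xi_k=\xi(q)+o(1)$. The final second coordinate is $Cb^ka^m\eta_0(1+o(1))$, where $C$ is the product of the values of the two units at $q$.
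\end{proof}

\begin{definition}
A parameter $c\in\Delta_0\cap\K$ is called \emph{good} if, for every $M\in\K^*$, there are $k_i,m_i\to\infty$ and $\kappa_i\in\K$ with $|\kappa_i|\to\infty$ such that $M_i=Cb^{k_i}a^{m_i}$ satisfies
\[M_i(c+t/\kappa_i)\to e^tM\quad\text{locally uniformly in }t\in\C.\]
\end{definition}

\begin{lemma}\label{lem:good}
Good parameters are dense in $\Delta_0\cap\K$.
\end{lemma}

\begin{proof}
The real-analytic function $r_1=\log|a|/\log|b|$ is nowhere locally constant, by the last assertion of Proposition \ref{pro:charts}. We first show that, for a residual set of $c$, every element of $\K^*$ is a limit of numbers $b^ka^m$ with $k,m\to\infty$.

If $\K=\R$, it suffices that $r_1$ be irrational, since $b<0$. If $\K=\C$, write $\log a=r_1\log b+2\pi ir_2$ with $r_2$ real. By Kronecker's theorem, the positive powers of $a$ are dense in the torus $\C^*/b^\Z$ when $1,r_1,r_2$ are rationally independent, and this suffices. Suppose that a nontrivial rational relation holds on an open set. As $r_1$ is not constant, it has the form $r_2=\alpha_0-\alpha_1r_1$. Then
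\[r_1=\frac{\log a-2\pi i\alpha_0}{\log b-2\pi i\alpha_1}\]
is both real and holomorphic, hence constant, a contradiction. Baire's theorem proves the assertion.

We may also require $\kappa:=a'/a-r_1b'/b\ne0$. This holds on an open dense set, since $\kappa$ vanishes exactly where $dr_1$ does. Choose $M_i$ with $M_i(c)\to M$, and put $\kappa_i=M_i'(c)/M_i(c)$. Then $k_i/m_i\to-r_1$, so $\kappa_i/m_i\to\kappa$. Since $(\log M_i)''=O(m_i)$ near $c$, Taylor's formula finishes the proof.
\end{proof}

\subsection{Branches}
Return to dimension $n$. The Newton map of $F_c$ is $(N(X,Y),0)$, and we add the coordinate $w$ to every chart.

Let $(z,v)$ and $(z',v')$ be two charts, with $z,z'$ scalar. A \emph{branch} of $N_G$ is a pair of holomorphic maps $(\sigma,\varphi)$, defined near a compact set of points $(z',v)$, such that one fixed iterate of $N_G$ satisfies
\[(\sigma(z',v),\,v)\longmapsto(z',\,\varphi(z',v)).\]
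Differentiating in $z'$ shows that $\partial z'/\partial z\neq0$ at these points. So, by the implicit function theorem, a branch persists under small perturbations of $G$ on a large polydisk, and depends holomorphically on parameters.

\begin{corollary}\label{cor:branches}
Let $c$ be good and $M\in\K^*$. For the systems $F_{c+t/\kappa_i}$ there are sequences of branches of the following two kinds:
\begin{enumerate}
\item from $(s,y,w)$ to $(s,y,w)$ or to $(x,y,w)$, with $\sigma\to0$ and $\varphi\to(e^tMH(y),0)$;
\item from the chart $(\xi,\eta,w)$ at the fold to $(s,y,w)$, with $\sigma\to0$ and $\varphi\to(e^tM\eta,0)$.
\end{enumerate}
They exist, and converge uniformly, on compact sets on which the limiting source and target points lie in the interiors of their charts and have $y\neq0$.
\end{corollary}

\begin{proof}
Compose the iterate of Proposition \ref{pro:charts}(3) or (4) with that of Lemma \ref{lem:passage}. In case (1), solve $s=\hat\xi(x,H(s,y))$ for $s$. For the target $(s,y,w)$, substitute $x=x(s',y')$ and solve $y'=\hat y$ for $y'$. Both steps are possible because the limits of $\hat\xi$ and $\hat y$ do not depend on $x$.
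\end{proof}

A branch acts on graphs $v=h(z)$. One solves $z=\sigma(z',h(z))$ for $z$ and puts $\GG h(z')=\varphi(z',h(z))$. The graph of $\GG h$ is the biholomorphic image of an arc of the graph of $h$, and the \emph{graph transform} $\GG$ is holomorphic in $h$.

\subsection{A dissipative saddle}

\begin{lemma}\label{lem:saddle}
There is a good parameter $c_0$ such that, for all $G$ near $F_{c_0}$, the map $N_G$ has a periodic point $Q$ in the critical chart with the following properties. One multiplier $\Lambda$ has $|\Lambda|>1$, and all others have modulus less than $1/|\Lambda|$. The manifold $W^u_{loc}(Q)$ is a graph over $|s|<\delta$, and $W^s_{loc}(Q)$ is a graph $s=\psi(y,w)$. Both depend holomorphically on parameters.
\end{lemma}

\begin{proof}
Take a good $c$, and apply Corollary \ref{cor:branches}(1) with $M=y_*/H(y_*)$. For small $t$, the map $y\mapsto e^tMH(y)$ is a contraction of a small disk around $y_*$. Its fixed point $y(t)$ satisfies $y(0)=y_*$ and $y'(0)=y_*\ne0$. So $H'(y(t))$ has a simple zero at $t=0$.

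For large $i$, the map $(\sigma,\varphi)$ is a contraction as well. Its fixed point $Q_i(t)$ is periodic for the Newton map, and tends to $(0,y(t),0)$. Hence $t\mapsto\partial_yH(Q_i(t))$ has a zero $t_i\in\K$. At that parameter, the return map in the plane $w=0$ has zero Jacobian at $Q_i$. Its trace is
\[\frac{1-\partial_{s'}\varphi\,\partial_y\sigma}{\partial_{s'}\sigma}+\partial_y\varphi,\]
which tends to infinity with $i$. Fix a large $i$. Then one multiplier is large and all others vanish.

Since $(\sigma,\varphi)$ is a contraction, the usual forward and backward graph transforms yield the two invariant manifolds in the stated form. All of this persists under perturbation, so Lemma \ref{lem:good} lets us move to a good parameter $c_0$.
\end{proof}

\subsection{A blender}\label{sec:blender}
We work at $c_0$. Choose a small $y_1\in\K^*$ with $0<|y_1H'(y_1)/H(y_1)|<1/16$. Let $D$ be the disk with center $y_1$ and a small radius $r$, and let $\lambda D$ be the concentric disk of radius $\lambda r$.

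For $z\in\ov{\frac12D}\cap\K$, put $f_z=zH/H(y_1)$. If $r$ is small, $f_z$ is univalent on $4D$ with $|f_z'|<1/8$, and $f_z(y_1)=z$. By compactness, finitely many of these maps, say $f_1,\dots,f_J$, satisfy
\begin{equation}\label{eq:cover}
\ov{\tfrac12D}\cap\K\subseteq\bigcup_j f_j\big(\tfrac14D\cap\K\big).
\end{equation}

Consider graphs $(y,w)=h(s)$ over $|s|<\delta$, with the supremum norm. Write $h=(\mathsf y,\mathsf k)$, where $\mathsf y$ is the first component of $h(0)$ and $\mathsf k=h-(\mathsf y,0)$. Let $\BB$ be the ball $\|\mathsf k\|<r$. By Corollary \ref{cor:branches}(1), there are branches whose graph transforms $\GG_j$ are as close as we like on $D\times\BB$, in the $C^1$ sense, to
\[(\mathsf y,\mathsf k)\mapsto(f_j(\mathsf y),0).\]
In particular, they are $\frac12$-contractions of $D\times\BB$ into itself. For a word $\omega=j_1\cdots j_l$, write $\GG_\omega=\GG_{j_1}\circ\cdots\circ\GG_{j_l}$.

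Call a hypersurface $\Sigma=\{\mathsf y=\phi(\mathsf k)\}$ \emph{admissible} if $\phi:\BB\to D$ is holomorphic and $1$-Lipschitz, is real when $\K=\R$, and satisfies $\phi(0)\in\ov{\frac12D}$.

\begin{lemma}\label{lem:blender}
Suppose the $\GG_j$ are sufficiently close to their models. Then, for every admissible $\Sigma$ and every $h\in D\times\BB$, there are words $\omega$ with $\GG_\omega h$ arbitrarily close to $\Sigma$.
\end{lemma}

\begin{proof}
Let $\epsilon$ bound the $C^1$ distance to the models. By \eqref{eq:cover}, choose $j$ with $\phi(0)\in f_j(\frac14D\cap\K)$. The preimage $\GG_j^{-1}\Sigma$ is the zero set of a function which is $O(\epsilon)$-close in $C^1$ to $f_j(\mathsf y)-\phi(0)$. It is therefore a graph over $\BB$ with Lipschitz constant $O(\epsilon)$, within $O(\epsilon)$ of the constant $f_j^{-1}(\phi(0))$. For small $\epsilon$, independent of $\Sigma$, it is admissible.

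By induction, for each $l$ there is a word $\omega$ of length $l$ such that $\GG_\omega(D\times\BB)$ meets $\Sigma$. This set has diameter $O(2^{-l})$.
\end{proof}

\section{Non-density of hyperbolicity}\label{sec:proof}

\subsection{From tangencies to attracting cycles}
The next lemma is classical for diffeomorphisms \cite{N,PV}. We include a proof because our maps need not be invertible.

\begin{lemma}\label{lem:sink}
Let $Q$ be a periodic point of an analytic family $N_t$, $t\in\K$ small, with multipliers as in Lemma \ref{lem:saddle}. Let $\Theta(x,t)$ be a reduced equation of $W^s_{loc}(Q)$, evaluated on the image under an iterate of $N_t$ of a regularly parametrized arc of $W^u_{loc}(Q)$. Suppose that, at some point $(x_*,0)$,
\[\Theta=\partial_x\Theta=0,\qquad \partial_x^2\Theta\neq0,\qquad\partial_t\Theta\ne0 .\]
Then there are $t_k\to0$ in $\K$ such that $N_{t_k}$ has an attracting cycle passing within $o(1)$ of $Q$.
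\end{lemma}

\begin{proof}
Let $f_t$ be the return map near $Q$. Take coordinates $(x,v)\in\C\times\C^{n-1}$ with $W^u_{loc}=\{v=0\}$ and $W^s_{loc}=\{x=0\}$. Choose $\Lambda_1>|\Lambda|$, and $\theta$ larger than the moduli of the other multipliers, with $\theta\Lambda_1<1$. In an adapted norm, on a small polydisk, $\|Df_t\|\le\Lambda_1$ and $f_t$ contracts $|v|$ by the factor $\theta$.

After composing with iterates of $f_t$, the given iterate is a map $\Phi_t=(\Phi^1,\Phi^2)$ from a neighborhood of $(x_*,0)$ into this polydisk. We may take $\Theta(x,t)=\Phi^1(x,0,t)$. The iterate $f_t^k$ has a branch
\[(\alpha_k(x,v,t),v)\longmapsto(x,\beta_k(x,v,t)),\qquad \alpha_k\to0,\quad|\beta_k|\le\theta^k|v|.\]
Its derivative is
\[Df_t^k=\mathsf L+\mathsf E,\qquad \mathsf L=\frac1{\partial_x\alpha_k}\binom{1}{\partial_x\beta_k}\,(1,\,-\partial_v\alpha_k),\qquad \mathsf E=\begin{pmatrix}0&0\\0&\partial_v\beta_k\end{pmatrix}.\]
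Thus $\|\mathsf E\|=O(\theta^k)$ and $\|\mathsf L\|=O(\Lambda_1^k)$.

Consider the following equations in $(x,v,t)$:
\[\Phi_t(x,\beta_k)=(\alpha_k,v),\qquad (1,\,-\partial_v\alpha_k)\,D\Phi_t(x,\beta_k)\binom1{\partial_x\beta_k}=0 .\]
As $k\to\infty$, they converge to $\Theta=0$, $v=\Phi^2(x,0,t)$, $\partial_x\Theta=0$. By hypothesis, this limit system has a nondegenerate solution with $t=0$. So for large $k$ there is a solution with $t_k\to0$.

The first equation gives a fixed point of $\Phi_{t_k}\circ f_{t_k}^k$. The second says that $(D\Phi\,\mathsf L)^2=0$. Hence the square of the derivative at this fixed point has norm $O((\theta\Lambda_1)^k)$, and the cycle is attracting. Halfway through its passage near $Q$, the orbit is within $o(1)$ of $Q$.
\end{proof}

\subsection{The proof of Proposition \ref{pro:main}}
Fix $c_0$ and $Q$ from Lemma \ref{lem:saddle}. For $y$ in a small disk $I$ around $y_f$, let $V(y)$ be the critical value of $x\mapsto\xi(x,y)$ near $x_f$. By Proposition \ref{pro:charts}(4), $V(y_f)=0$, and we may assume that $V$ is univalent. Put $M_f=y_f/H(y_1)$. Choose the radius $r$ of Section \ref{sec:blender} and $t_0>0$ so small that $e^tM_fH(4D)\Subset I$ for $|t|\le t_0$. The model function
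\[T_\infty(t,\mathsf y)=V\big(e^tM_fH(\mathsf y)\big)\]
vanishes at $(0,y_1)$, and neither of its partial derivatives has a zero.

\smallskip
\noindent\emph{Step 1: the persistent objects.} Using Corollary \ref{cor:branches} at $c_0$ with $t=0$, we make three choices.
\begin{enumerate}
\item[(a)] We fix the graph transforms $\GG_1,\dots,\GG_J$ as in Lemma \ref{lem:blender}.
\item[(b)] We apply to $W^u_{loc}(Q)$ a branch of the first kind, with $M$ chosen so that the limit graph is the constant $(y_1,0)$. This gives a graph $h_*\in D\times\BB$ which is an iterated image of an arc of $W^u_{loc}(Q)$.
\item[(c)] We pull back $W^s_{loc}(Q)$ by a branch of the second kind, with $M=y(Q)/\eta_f$. As $\sigma\to0$ and the limit of $\varphi$ does not depend on $s'$, the pullback has a reduced equation $S:=\xi-\wt\psi(\eta,w)=0$. Here $\wt\psi$ is as small as we like on a fixed neighborhood of the fold. Up to a unit, $S$ is the pullback of $s-\psi(y,w)$.
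\end{enumerate}
Only finitely many branches are involved. So there is a disk $\Delta$ around $c_0$ on which (a)--(c) persist, with the same estimates and holomorphically in $c$, for every family $G_c$ close enough to $F_c$ on a large polydisk. In particular, the graphs
\[h_\omega(c)=\GG_\omega h_*\in D\times\BB\]
are holomorphic in $c\in\Delta$. By Cauchy's estimate, their derivatives near $c_0$ are bounded independently of $\omega$ and of the family.

\smallskip
\noindent\emph{Step 2: the last branch.} Now take a branch of the first kind from $(s,y,w)$ to $(x,y,w)$, with $M=M_f$ and a large index $i$. Write $c=c_0+t/\kappa_i$ with $|t|\le t_0$. Choose $\Omega$ large and $\epsilon_0$ small, so that this branch and the objects of Step 1 persist for all the families in the statement.

This branch sends a graph $h=(\mathsf y,\mathsf k)$ to a graph $(y,w)=\hat h(x)$ close to the constant $(e^tM_fH(\mathsf y),0)$. The function $x\mapsto S(x,\hat h(x))$ has a nondegenerate critical point near $x_f$. Let $T(t,h)$ be its critical value. The function $T$ is holomorphic, and our choices make it as close to $T_\infty$ as we like.

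Two consequences follow. First, there is $t_1\in(0,t_0/4)$ such that $\{h:T(t,h)=0\}$ is admissible for all $t\in\K$ with $|t|<t_1$. Second, put
\[T_\omega(t)=T\big(t,h_\omega(c_0+t/\kappa_i)\big).\]
By Step 1, the $t$-derivative of $h_\omega(c_0+t/\kappa_i)$ is $O(1/|\kappa_i|)$. So, for $i$ large, $T_\omega$ is bounded and $|T_\omega'|$ is bounded away from zero on $|t|\le t_0/2$, uniformly in $\omega$. Let $\Delta'=\{c_0+t/\kappa_i:|t|<t_1\}$.

\smallskip
\noindent\emph{Step 3: tangencies are dense.} Let $t_*\in\K$ with $|t_*|<t_1$. Apply Lemma \ref{lem:blender} at this parameter to the hypersurface $\{T(t_*,\cdot)=0\}$. We obtain words $\omega_l$ with $T_{\omega_l}(t_*)\to0$. By the uniform bounds of Step 2, $T_{\omega_l}$ has a simple zero $t^{(l)}\in\K$ with $t^{(l)}\to t_*$.

At $t^{(l)}$, the function $S(x,\hat h_{\omega_l}(x))$ has a nondegenerate critical point with value zero, and its $t$-derivative there is $T'_{\omega_l}\neq0$. The graph of $\hat h_{\omega_l}$ is an iterated image of an arc of $W^u_{loc}(Q)$, regularly parametrized by $x$. So Lemma \ref{lem:sink} applies.

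\smallskip
\noindent\emph{Step 4: conclusion.} Let $\mathcal O_j$ be the set of $c\in\Delta'\cap\K$ for which $N_{G_c}$ has at least $j$ attracting cycles. This set is open. Near any of its points, $j$ attracting cycles persist and stay away from the saddle $Q$. By Step 3, arbitrarily close parameters have an attracting cycle passing arbitrarily close to $Q$, which must be a new one. So $\mathcal O_{j+1}$ is dense in $\mathcal O_j$. By induction every $\mathcal O_j$ is dense, and $\bigcap_j\mathcal O_j$ is residual. \qed

\subsection{The proofs of Theorems \ref{thm:main} and \ref{thm:umbilic}}
Having at least $j$ attracting cycles is an open condition. So an open set of systems is a Newhouse domain as soon as the systems with infinitely many attracting cycles are dense in it. Recall also that $N_F$ is unchanged when $F$ is multiplied by an invertible matrix, and is conjugated when an affine change of variables is made.

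\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Suppose that $d_1,d_2\geq2$. If $G\in\PP_{\mathbf d}(\K)$ is near $F_{c_0}$, then $G_c=G+F_c-F_{c_0}$ lies in $\PP_{\mathbf d}(\K)$ and satisfies the hypothesis of Proposition \ref{pro:main}. Letting $c\to c_0$, we see that $G$ is a limit of systems with infinitely many attracting cycles. So a neighborhood of $F_{c_0}$ is a Newhouse domain.

Conversely, suppose that $n-1$ of the equations are affine and $\det DG\not\equiv0$. They define a line which contains the image of $N_G$. On this line, $N_G$ is the Newton map of a polynomial in one variable. It has finitely many attracting cycles by Fatou's theorem.

(2) The cubic polynomial
\[V_c=X^2Y-\tfrac c3X^3-c^2X^2-cX-c\mu XY^2+2cXY+\tfrac\mu3Y^3-Y^2+Y+\tfrac12\textstyle\sum_j w_j^2\]
satisfies
\[\nabla V_c=A_cF_c,\qquad A_c=\begin{pmatrix}2&-c\\-2c\mu&1\end{pmatrix}\oplus\mathrm{Id}.\]
Here $\det A_c=2(1-\mu c^2)\neq0$ on $\ov\Delta$. For $V$ near $V_{c_0}$, the gradient of $V+V_c-V_{c_0}$ has the same Newton map as $G_c=F_c+A_c^{-1}\nabla(V-V_{c_0})$. We conclude as in (1).
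\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:umbilic}]
Let $F$ have an umbilic root. Since $\mu>0$, an affine change of variables and a linear change of the equations bring $F$ to the form
\[F=\big(XY+E_1,\ X^2+\mu Y^2+E_2,\ w+E_3\big),\]
where $z=(X,Y,w)$, $E_1,E_2=O(|w||z|+|z|^3)$ and $E_3=O(|z|^2)$. For $\lambda>0$, put
\[F^\lambda_c=F+(0,\ 2c\lambda X-2\lambda Y+\lambda^2,\ 0).\]
Only affine terms were added, so this corresponds to a system in $\PP_{\mathbf d}(\K)$, which tends to $F$ as $\lambda\to0$. Substitute $(\lambda X,\lambda Y,\lambda^{3/2}w)$ for $(X,Y,w)$, and divide the three components by $\lambda^2,\lambda^2,\lambda^{3/2}$. The result is $F_c+O(\lambda^{1/2})$ on $\Omega$.

Hence, for small $\lambda$, Proposition \ref{pro:main} applies to $G+F_c^\lambda-F^\lambda_{c_0}$ for all $G$ near $F^\lambda_{c_0}$. So $F^\lambda_{c_0}$ lies in a Newhouse domain. The union of these domains is a Newhouse domain whose closure contains $F$.

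Finally, let $\K=\C$ and all $d_i\geq2$. Given a root of corank at least two, a small change of the linear and quadratic terms there makes the corank exactly two and the induced pair of binary quadratic forms generic. A generic pair spans the same pencil as two squares of linear forms, and so does $(XY,X^2+Y^2)$. The root is then an umbilic.
\end{proof}

\end{document}
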